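\documentclass[12pt]{article}
\usepackage[DIV13]{typearea}
\usepackage{amsmath,amssymb,cite}
\newcommand{\La}{\Lambda}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\epsilon}

\title{\bf Lepton Mixing and Neutrino Mass Ratios\\ without Continuous Parameters from $S_4$ and CP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a supersymmetric lepton model with $S_4$, $CP$ and abelian auxiliary symmetries whose mass matrices depend only on the three charged lepton masses and on one neutrino mass scale. Two right-handed neutrinos couple to flavons aligned along symmetry axes of the cube that enclose $45^\circ$. This gives $m_1=0$ and $m_2/m_3=(\sqrt2-1)^2$, and thereby an empirical relation between the mass splittings that JUNO supports. The mixing parameters are $\sin^2\theta_{12}=0.3062$, $\sin^2\theta_{13}=0.0218$, $\sin^2\theta_{23}=0.511$ and $\delta=180^\circ\pm17^\circ$. For the upper sign, one choice of the mass scale puts all six oscillation parameters inside the $1\,\sigma$ ranges of a December 2026 global fit. We determine all supersymmetric vacua in which no flavon vanishes and show that their predictions differ only by the sign of the CP phases. Higher-dimensional flavon operators are absent from the superpotential to all orders. The main theoretical uncertainty, a few times $10^{-3}$ or less in the angles, comes from the K\"ahler potential.
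\end{abstract}

\section{Introduction}
\label{intro}

A discrete flavour group combined with $CP$ can correlate lepton mixing angles, phases and masses \cite{FHZ12,HLS}. An early complete example is the supersymmetric (SUSY) $S_4$ model of Feruglio, Hagedorn and Ziegler \cite{FHZ13}. Its neutrino mass matrix has three real parameters at leading order (LO). Once one of several inequivalent vacua is chosen, it yields $\sin^2\theta_{12}\approx0.341$ and $\Sigma\, m_\nu\approx0.086$ eV. After the measurements of JUNO \cite{JUNO}, however, global fits require $\sin^2\theta_{12}<0.322$ at $3\,\sigma$ \cite{Bari,NuFIT}. Moreover, DESI finds $\Sigma\, m_\nu<0.064$ eV at 95\% C.L. in standard cosmology \cite{DESI}.

More economical models have appeared since. The Littlest Seesaw \cite{LS} and its relatives in the tri-direct $CP$ approach \cite{tridirect,newLS} need two real parameters in the neutrino sector, while recent modular versions \cite{modLS} have a free phase in addition. The models of \cite{LS,newLS} keep the first column of tri-bimaximal mixing (TM$_1$), as does the $\pi/12$ model \cite{Barger}. This implies $\sin^2\theta_{12}\approx0.318$, which now lies outside the $2\,\sigma$ range of \cite{Bari}.

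Closest in aim to the present work are two constructions in which only the neutrino mass scale is free. The fully constrained mass matrices of \cite{Krishnan} have a trimaximal second column, so that $\sin^2\theta_{12}>1/3$. The littlest $\mu\tau$ seesaw of King and Zhou \cite{KingZhou} gives $\sin^2\theta_{13}\approx0.0185$ and $\Delta m^2_{21}/\Delta m^2_{31}\approx0.025$ at high energy, whereas about $0.0222$ and $0.030$ are measured. It therefore relies on sizeable renormalization group effects, which bring in further parameters.

A separate hint comes from the mass splittings. Alikhanov \cite{Alikhanov} has pointed out the empirical relation
\begin{equation}
\label{alikh}
\frac{\sqrt{\Delta m^2_{31}}+\sqrt{\Delta m^2_{21}}}{\sqrt{\Delta m^2_{31}}-\sqrt{\Delta m^2_{21}}}=\sqrt2\;,
\end{equation}
whose left-hand side equals $1.4143^{+0.0036}_{-0.0038}$ for the JUNO data, and has asked for a derivation in field theory. Mass textures obeying eq.~(\ref{alikh}) are known \cite{Saad}. Different parameter-free relations are proposed in \cite{Barger2}.

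Here we present a SUSY model with $S_4$ and $CP$ in which eq.~(\ref{alikh}), the three mixing angles and the CP phases all follow from the vacuum alignment. The lepton mass matrices depend on four real numbers, against six in \cite{FHZ13} and five in \cite{LS,newLS}. To our knowledge, it is the first model with an explicit alignment that agrees with present data while having no continuous dimensionless parameter to adjust in neutrino masses or mixing. The vacuum is unique as far as leptons are concerned, up to $CP$ conjugation.

This comes at a price. We need ten flavons and a large auxiliary group, and no residual symmetry survives among the charged leptons. Furthermore, the field content was picked from many simple candidates with the data in view. The agreement with existing measurements is thus a postdiction, and the test of the model lies in more precise data.

Section \ref{sec2} explains why the mass matrices depend only on the directions of the vacuum expectation values (VEVs). Section \ref{sec3} defines the model, derives its predictions and discusses their corrections. Section \ref{sec4} solves the alignment equations, and section \ref{concl} summarizes. The $S_4$ invariants are listed in appendix \ref{appA}.

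\section{Approach}
\label{sec2}

We use a real basis of $S_4$, in which $CP$ acts by complex conjugation. As in \cite{FHZ13}, the lepton doublets $l$ form a ${\bf 3'}$. If a mass matrix is a sum of operators, its eigenvectors generally depend on the ratios of their coefficients. We avoid this in a different way in each sector.

For neutrinos we use two singlets with a purely off-diagonal mass term, as in the minimal seesaw of Gavela, Hambye, Hern\'andez and Hern\'andez \cite{GHHH}. If their Yukawa couplings point along $a$ and $b$ in flavour space, then
\begin{equation}
\label{ab}
m_\nu\propto a\,b^T+b\,a^T=\tfrac12\,(a+b)(a+b)^T-\tfrac12\,(a-b)(a-b)^T\;.
\end{equation}
The lengths and phases of $a$ and $b$ only affect the prefactor, so we may take unit vectors with $a^\dagger b=\cos\vartheta\geq0$. The vectors $a\pm b$ are then orthogonal and have squared norms $2(1\pm\cos\vartheta)$. Hence the masses obey \cite{GHHH}
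\begin{equation}
\label{angle}
m_1=0\;,\qquad \frac{m_3+m_2}{m_3-m_2}=\frac{1}{\cos\vartheta}\;.
\end{equation}
Our starting point is the observation that eq.~(\ref{alikh}) then means $\vartheta=45^\circ$. This is the angle between a fourfold and a neighbouring twofold axis of the cube, such as $(1,0,0)$ and $(1,1,0)$, and $S_4$ singles out both kinds of axes. For this choice $m_\nu$ is real up to an overall phase and is invariant under $S=\mathrm{diag}(-1,-1,1)$. It has the same residual symmetry $Z_2\times CP$ as in \cite{FHZ13}, but the rotation angle which that symmetry leaves open is now $\pi/8$.

The massless state lies along $(0,0,1)$. A residual $Z_3$ among the charged leptons would therefore give $|U_{e1}|^2=1/3$, which is excluded. We use sequential dominance in this sector instead \cite{AK}. Each right-handed charged lepton is an $S_4$ singlet and couples to one direction, $r_e$, $r_\mu$ or $r_\tau$. For hierarchical masses, the left-handed mass eigenstates follow from orthonormalizing $r_\tau$, $r_\mu$ and $r_e$ in this order. Deviations from this limit are fixed by the measured ratios $m_\mu^2/m_\tau^2$ and $m_e^2/m_\mu^2$.

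Finally, the directions themselves must be independent of the couplings. This holds if every driving field multiplies a single $S_4$ contraction, as in the orthogonality conditions of \cite{orth}. To enforce it, we give each flavon $f$ unit charge under its own $U(1)$ and denote its charge vector by $Q_f$. A monomial of degrees $n_f$ has charge $\sum_f n_fQ_f$. The charge of an operator thus determines all degrees of the flavon monomial that multiplies it, and holomorphy forbids the operator if one of these degrees is negative \cite{LNS}.

\section{Model with $S_4$ and $CP$}
\label{sec3}

The flavour group is $S_4\times U(1)^{10}$, and $CP$ makes all couplings real. A version with a finite group is given in subsection \ref{sec42}. We also impose the usual $R$-symmetry \cite{AF}, with charge 1 for matter fields, 2 for driving fields and 0 for flavons and Higgs doublets. The doublets $h_{u,d}$ are neutral under the flavour group. SUSY breaking and extra powers of $h_uh_d/\La^2$, where $\La$ is the cutoff, are neglected.

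The matter fields and flavons are listed in tables \ref{tab:matter} and \ref{tab:flavons}. The VEV directions shown there are derived in section \ref{sec4}. The sizes of the VEVs are flat directions, like most of those in \cite{FHZ13}. We take them to be non-zero and of order $\eps\La$ with $\eps\approx0.04$.

\begin{table}[h!]
\centering
$\begin{array}{|c|c|c|c|c|c|c|}
\hline
 & l & N_a & N_b & \tau^c & \mu^c & e^c\\ \hline
S_4 & {\bf 3'} & {\bf 1} & {\bf 1} & {\bf 1} & {\bf 1} & {\bf 1}\\
U(1)^{10} & L & -L-Q_a & -L-Q_b & -L-Q_\tau & -L-Q_\chi-Q_\mu & -L-2Q_\chi-Q_c\\ \hline
\end{array}$
\caption{Matter superfields, with $L=(Q_\xi-Q_a-Q_b)/2$. \label{tab:matter}}
\end{table}

\begin{table}[h!]
\centering
$\begin{array}{|c|c|c||c|c|c|}
\hline
\text{flavon} & S_4 & \text{direction} & \text{flavon} & S_4 & \text{direction}\\ \hline
\vp_v & {\bf 3'} & (1,-1,1) & \vp_p & {\bf 3'} & (1,0,i)\\
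\vp_b & {\bf 3'} & (1,1,0) & \vp_\mu & {\bf 3'} & (1+i,-1,0)\\
\vp_a & {\bf 3'} & (1,0,0) & \psi & {\bf 3'} & (1+i,1,z)\\
\vp_c & {\bf 3'} & (0,0,1) & \vp_\tau & {\bf 3'} & (1,1+i,t)\\
\chi & {\bf 2} & (2,-1,-1) & \xi & {\bf 1} & 1\\ \hline
\end{array}$
\caption{Flavons and their VEV directions, with $z^2=-1-2i$ and $t=(1+i)/z$. The doublet is written as a triple with vanishing sum. \label{tab:flavons}}
\end{table}

\subsection{Leading order results}
\label{sec31}

In the notation of appendix \ref{appA}, the superpotential of the matter fields is $w_\nu+w_e$ with
\begin{align}
\label{wnu}
w_\nu&=y_a\,(l\vp_a)N_ah_u/\La+y_b\,(l\vp_b)N_bh_u/\La+y_\xi\,\xi N_aN_b\;,\\
\label{we}
w_e&=y_\tau\,(l\vp_\tau)\tau^ch_d/\La+y_\mu\,(\chi\, l\vp_\mu)\mu^ch_d/\La^2\nonumber\\
&\quad+\sum_i\chi_i^2\,\big[y_e\,(l\vp_c)+y_e'\,l_i\vp_{c,i}\big]\,e^ch_d/\La^3\;.
\end{align}
This list is complete to all orders in the flavons. The gauge invariants with two matter fields are of the types $l\ell^ch_d$, $lNh_u$, $NN$ and $(lh_u)^2$. By table \ref{tab:matter}, the operators $N_a^2$, $N_b^2$ and $(lh_u)^2$ would have to be multiplied by $\xi\vp_a/\vp_b$, $\xi\vp_b/\vp_a$ and $\vp_a\vp_b/\xi$, respectively, and are therefore absent. For the others, the charges require the monomials shown, and we have included every $S_4$ contraction.

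We write $\langle\vp_a\rangle=v_a(1,0,0)$, $\langle\vp_b\rangle=v_b(1,1,0)$ and $M=y_\xi\langle\xi\rangle$. Integrating out $N_{a,b}$ and removing an overall phase gives
\begin{equation}
\label{mnu}
m_\nu=m_0\begin{pmatrix}2&1&0\\1&0&0\\0&0&0\end{pmatrix}\;,\qquad
m_0=\left|\frac{y_ay_bv_av_b}{M\La^2}\right|\langle h_u\rangle^2\;.
\end{equation}
With $c=\cos\frac\pi8$ and $s=\sin\frac\pi8$, the vectors
\begin{equation}
u_1=(0,0,1)\;,\qquad u_2=i\,(-s,c,0)\;,\qquad u_3=(c,s,0)
\end{equation}
satisfy $u_j^Tm_\nu u_k=m_j\delta_{jk}$, where
\begin{equation}
\label{masses}
m_1=0\;,\qquad m_2=(\sqrt2-1)\,m_0\;,\qquad m_3=(\sqrt2+1)\,m_0\;.
\end{equation}
The ordering is normal, $\Delta m^2_{31}/\Delta m^2_{21}=17+12\sqrt2\approx33.97$, and eq.~(\ref{alikh}) holds. The observed scale corresponds to $|M|\sim10^{12}$ GeV.

In the convention $\ell^c\,m_l\,l$, the rows of the charged lepton mass matrix are $C\,r_e$, $B\,r_\mu$ and $A\,r_\tau$, with
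\begin{equation}
\label{rows}
r_e=(0,0,1)\;,\qquad r_\mu=(2+2i,1,0)\;,\qquad r_\tau=(1,1+i,t)\;.
\end{equation}
Both electron operators point along $r_e$, so only one combination of $y_e$ and $y'_e$ matters. We make $A$, $B$ and $C$ positive by rephasing the right-handed fields. Since $l_3$ does not occur in eq.~(\ref{mnu}), we can also rephase it to make $t$ positive. From $|t|^2=2/|1+2i|$ we then have
\begin{equation}
t^2=2/\sqrt5\;.
\end{equation}
The mass matrices thus depend only on $m_0$, $A$, $B$ and $C$. Counting flavons gives $C:B:A\sim\eps^2:\eps:1$, the same hierarchy as in \cite{FHZ13}, and $m_\tau$ is reproduced for $\tan\beta$ of a few.

The mixing matrix is $U_{\alpha j}=R_\alpha^Tu_j$, where the $R_\alpha$ are the normalized eigenvectors of
\begin{equation}
\label{H}
H=m_l^Tm_l^*=A^2\,r_\tau r_\tau^\dagger+B^2\,r_\mu r_\mu^\dagger+C^2\,r_er_e^\dagger\;.
\end{equation}
By LO we mean the limit $C\ll B\ll A$, in which $R_\tau\propto r_\tau$ and $R_e\propto(r_\tau\times r_\mu)^*$:
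\begin{equation}
R_\tau=\frac{(1,\,1+i,\,t)}{\sqrt{n_\tau}}\;,\qquad R_e=\frac{(-t,\,(2-2i)\,t,\,1+4i)}{\sqrt{n_e}}\;,
\end{equation}
with $n_\tau=3+t^2$ and $n_e=17+9t^2$. The corresponding rows of $U$ are
\begin{align}
\label{Ue}
\sqrt{n_e}\;U_{ej}&=\Big(1+4i\,,\;\; i\,t\,[s+(2-2i)c]\,,\;\; t\,[(2-2i)s-c]\Big)\;,\\
\sqrt{n_\tau}\;U_{\tau j}&=\Big(t\,,\;\; i\,[(1+i)c-s]\,,\;\; c+(1+i)s\Big)\;,
\end{align}
and unitarity fixes the muon row up to a phase. Inserting $c^2=(2+\sqrt2)/4$, $s^2=(2-\sqrt2)/4$ and $sc=\sqrt2/4$, we obtain
\begin{align}
\label{th13}
\sin^2\theta_{13}&=\frac{18-11\sqrt2}{36+34\sqrt5}\approx0.02181\;,\\
\label{th12}
\sin^2\theta_{12}&=\frac{18+11\sqrt2}{18+11\sqrt2+34\sqrt5}\approx0.3062\;,\\
\label{th23}
\sin^2\theta_{23}&=1-\frac{6+\sqrt2}{4\,n_\tau\cos^2\theta_{13}}\approx0.5134\;.
\end{align}

The Dirac phase follows from the rephasing invariant $P=U_{e1}U_{\tau3}U_{e3}^*U_{\tau1}^*$. In the standard parametrization, with $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$,
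\begin{equation}
\label{delta}
P+c_{12}^2s_{13}^2|U_{\tau3}|^2=s_{12}c_{12}s_{23}c_{23}s_{13}c_{13}^2\;e^{i\delta}\;.
\end{equation}
In our case
\begin{equation}
P=\frac{t^2}{n_en_\tau}\,(1+4i)\,[c+(1+i)s]\,[(2+2i)s-c]
=\frac{t^2}{n_en_\tau}\left(3\sqrt2-\frac{17}{2}-\frac{3\sqrt2}{4}\,i\right).
\end{equation}
The left-hand side of eq.~(\ref{delta}) is therefore $-0.03183-0.00972\,i$, so that
\begin{equation}
\delta\approx197.0^\circ\;,\qquad J_{CP}\approx-0.0097\;.
\end{equation}
Since $m_1=0$, there is a single Majorana phase $\alpha$, which we define by a factor $\mathrm{diag}(1,e^{i\alpha/2},1)$ on the right of the standard matrix. Eq.~(\ref{Ue}) gives $\alpha+2\delta=\arg(U_{e2}^2/U_{e3}^2)\approx304.1^\circ$ modulo $360^\circ$, and hence $\alpha\approx270^\circ$. In the $CP$-conjugate vacuum both phases change sign, giving $\delta\approx163^\circ$. The model does not say which sign is realized.

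\begin{table}[h!]
\centering
$\begin{array}{|c|c|c|c|}
\hline
 & \text{this model} & 1\,\sigma\text{ range \cite{Bari}} & 1\,\sigma\text{ range \cite{NuFIT}}\\ \hline
\sin^2\theta_{12} & 0.3062 & 0.2993-0.3104 & 0.2984-0.3093\\
\sin^2\theta_{13} & 0.02181 & 0.02162-0.02273 & 0.02183-0.02292\\
\sin^2\theta_{23} & 0.511 & 0.470-0.538 & 0.465-0.556\\
\delta & 197^\circ & 189^\circ-242^\circ & 169^\circ-231^\circ\\
\Delta m^2_{21}/10^{-5}\,\mathrm{eV}^2 & 7.409 & 7.386-7.538 & 7.382-7.522\\
\Delta m^2_{31}/10^{-3}\,\mathrm{eV}^2 & 2.517 & 2.496-2.523 & 2.499-2.529\\ \hline
\end{array}$
\caption{Results for $m_0=20.78$ meV, including the muon mass correction of eq.~(\ref{NLO}), and the one-dimensional ranges of two global fits for normal ordering. The last column is the variant ``with ATM-IC23''. \label{tab:fit}}
\end{table}

Table \ref{tab:fit} compares the results with the data. All six entries lie in the $1\,\sigma$ ranges of \cite{Bari}. Five lie in those of \cite{NuFIT}, and $\sin^2\theta_{13}$ is low by just over $1\,\sigma$. In the second variant of \cite{NuFIT}, $\sin^2\theta_{13}$ is inside its $1\,\sigma$ range, while $\sin^2\theta_{23}$ slightly exceeds the upper end, $0.505$.

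The same value of $m_0$ fixes the observables of cosmology, $\beta$ decay and neutrinoless double $\beta$ decay. Using $m_\beta=|m_\nu R_e|$ and $m_{ee}=|R_e^Tm_\nu R_e|$, we find
\begin{gather}
\Sigma\, m_\nu=2\sqrt2\,m_0\approx58.8\ \mathrm{meV}\;,\nonumber\\
m_\beta=\sqrt{5t^2/n_e}\;m_0\approx8.8\ \mathrm{meV}\;,\qquad m_{ee}=4\,m_0/n_e\approx3.3\ \mathrm{meV}\;.
\end{gather}
The sum respects the bound of \cite{DESI}. JUNO is expected to measure $\sin^2\theta_{12}$ and both splittings to about $0.5\%$ or better \cite{JUNOprec}, which will test eqs.~(\ref{masses}) and (\ref{th12}). The model would also be ruled out by nearly maximal CP violation in oscillations, or by $\theta_{23}$ clearly in the lower octant.

\subsection{Next-to-leading order results}
\label{sec32}

Since the superpotential is complete, three kinds of corrections remain: finite charged lepton mass ratios, running and non-canonical kinetic terms.

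We first keep $m_\mu/m_\tau$ finite and set $C=0$. Then $R_e$ is an exact null vector of $H$, so eqs.~(\ref{th13}) and (\ref{th12}) are unchanged. As $r_\tau^\dagger r_\mu=3+i$ and $|r_\mu|=3$, we can choose the phase of the LO vector $R_\mu$ such that
\begin{equation}
\frac{3-i}{3\sqrt{10}}\;r_\mu=\cos\gamma\,R_\tau+\sin\gamma\,R_\mu\;,\qquad \tan\gamma=\sqrt{n_e/10}\approx1.583\;.
\end{equation}
In the basis $(R_\tau,R_\mu)$ the matrix $H$ is real, and eq.~(\ref{H}) gives $H_{\mu\mu}/H_{\tau\mu}=\tan\gamma$. Let $\cos\eta\,R_\tau+\sin\eta\,R_\mu$ be the eigenvector with eigenvalue $m_\tau^2$. Then $H_{\mu\mu}=m_\tau^2\sin^2\eta+m_\mu^2\cos^2\eta$ and $H_{\tau\mu}=(m_\tau^2-m_\mu^2)\sin\eta\cos\eta$, and therefore
\begin{equation}
\tan^2\eta-(1-\rho)\tan\gamma\,\tan\eta+\rho=0\;,\qquad\rho=m_\mu^2/m_\tau^2\approx3.54\times10^{-3}\;.
\end{equation}
The hierarchy $B\ll A$ selects the smaller root, $\tan\eta\approx2.25\times10^{-3}$. The corrected eigenvector is proportional to
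\begin{equation}
r_\tau+\kappa\,(3-i)\,r_\mu\;,\qquad \kappa=\frac{n_\tau}{10}\,\frac{\tan\eta}{\tan\gamma-\tan\eta}\approx5.5\times10^{-4}\;.
\end{equation}
Its squared norm is $3.9055$, and its product with $u_3$ is $1.3113+0.3845\,i$. Hence $|U_{\tau3}|^2\approx0.4781$, and with eq.~(\ref{delta})
\begin{equation}
\label{NLO}
\sin^2\theta_{23}\approx0.511\;,\qquad\delta\approx197.0^\circ\;.
\end{equation}
Restoring the electron mass adds to $H$ a matrix of norm $C^2\approx m_e^2/|U_{e1}|^2$. At first order it rotates the eigenvectors by less than $C^2/m_\mu^2\approx3.5\times10^{-5}$, which is negligible.

Running below $M$ rescales the $\tau$ row and column of $m_\nu$ in the charged lepton mass basis by $1+\Delta$ \cite{RG}. For superpartners at the TeV scale,
\begin{equation}
|\Delta|\approx\frac{m_\tau^2}{16\pi^2\langle h_d\rangle^2}\,\ln\frac{|M|}{1\,\mathrm{TeV}}\approx1.4\times10^{-5}\,(1+\tan^2\beta)\;.
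\end{equation}
The neutrino spectrum is hierarchical, so this effect is not enhanced. For $\tan\beta\leq5$ we have $|\Delta|<4\times10^{-4}$, well below the experimental errors.

Lastly, flavon bilinears $f^\dagger f/\La^2$ enter the K\"ahler potential, as they do in any model of this type \cite{Kahler}. The normalization of $N_{a,b}$ drops out of the seesaw formula. Rescalings of the right-handed charged leptons are absorbed into $A$, $B$ and $C$, and their kinetic mixing starts at order $\eps^3$. Normalizing $l$ multiplies all direction vectors by a common matrix $1+O(\eps^2)$. This preserves $m_1=0$, shifts the mixing angles and $\ln(m_2/m_3)$ by $O(\eps^2)$, and shifts $\delta$ by $O(\eps^2/\theta_{13})$.

The coefficients of these K\"ahler terms are unknown, so $\eps^2\approx1.6\times10^{-3}$ sets the theoretical uncertainty. It is comparable to the present error on $\theta_{13}$ and about a quarter of that on $\theta_{12}$. Neither these terms nor the running is used in table \ref{tab:fit}.

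\section{Flavon superpotential}
\label{sec4}

We introduce fifteen driving multiplets $D^0_k$, one for each contraction $I_k$ in the following list:
\begin{equation}
\label{Ik}
\begin{array}{lll}
I_1=(\vp_v\vp_v)_{\bf 2}\;, & I_2=(\vp_b\vp_v)\;, & I_3=\{\vp_b\vp_b\vp_b\}\;,\\[1mm]
I_4=\{\vp_a\vp_b\vp_b\}\;, & I_5=\{\vp_a\vp_a\vp_v\}\;, & I_6=(\vp_c\vp_a)\;,\\[1mm]
I_7=(\vp_c\vp_b)\;, & I_8=(\chi\,\vp_a\vp_a)'\;, & I_9=\{\vp_p\vp_a\vp_c\}\;,\\[1mm]
I_{10}=(\vp_p\vp_p)\;, & I_{11}=(\vp_\mu\vp_c)\;, & I_{12}=[\vp_\mu\vp_v\vp_p]\;,\\[1mm]
I_{13}=\{\psi\,\vp_\mu\vp_c\}\;,\quad & I_{14}=(\psi\psi)\;, & I_{15}=(\vp_\tau\psi)_{\bf 2}\;.
\end{array}
\end{equation}
The fields $D^0_1$ and $D^0_{15}$ are doublets, $D^0_8$ and $D^0_{12}$ transform as ${\bf 1'}$, and the rest are trivial singlets. The $U(1)$ charges of $D_k^0$ are opposite to those of $I_k$.

\subsection{Leading order results}
\label{sec41}

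The charges fix the flavon content of the monomial that multiplies $D^0_k$, and by appendix \ref{appA} the contraction is unique. The exact flavon superpotential is thus
\begin{equation}
w_{fl}=\sum_{k=1}^{15}g_k\,(D^0_k\,I_k)/\La^{d_k-2}\;,
\end{equation}
where $d_k$ is the degree of $I_k$. The F-terms of the flavons vanish for $\langle D_k^0\rangle=0$. For any non-zero $g_k$, those of the driving fields require $I_k=0$.

We now find all solutions in which no flavon vanishes. The equations are homogeneous in each flavon, so they constrain only directions, and they can be solved one flavon at a time.

\begin{enumerate}
\item $I_1=0$ says that the squares of the three components of $\vp_v$ are equal. The four resulting directions are related by the diagonal elements of $S_4$. We take $\vp_v\propto(1,-1,1)$.

\item $I_3=0$ requires a vanishing component of $\vp_b$, and $I_2=0$ then fixes the ratio of the other two. The three solutions are permuted by the $S_3$ subgroup that leaves $\vp_v$ invariant. We take $\vp_b\propto(1,1,0)$.

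\item $I_4=0$ gives $\vp_{a,3}=0$, and $I_5=0$ reduces to $\vp_{a,1}\vp_{a,2}=0$. The two solutions are exchanged by the $S_4$ element $(x_1,x_2,x_3)\to(-x_2,-x_1,x_3)$, which preserves the directions of $\vp_v$ and $\vp_b$. We take $\vp_a\propto(1,0,0)$. In particular, $\vartheta=45^\circ$ in every vacuum.

\item $I_6=I_7=0$ gives $\vp_c\propto(0,0,1)$.

\item $I_8=0$ gives $\chi_2=\chi_3$, that is $\chi\propto(2,-1,-1)$.

\item $I_9=0$ gives $\vp_{p,2}=0$, and $I_{10}=0$ gives $\vp_p\propto(1,0,\pm i)$. All previous directions are real, so the two solutions are related by $CP$. We take the upper sign.

\item $I_{11}=0$ gives $\vp_{\mu,3}=0$. Since $\vp_v\times\vp_p\propto(-i,1-i,1)$, the condition $I_{12}=0$ gives $\vp_\mu\propto(1+i,-1,0)$.

\item $I_{13}=0$ gives $\psi_1=(1+i)\psi_2$, and $I_{14}=0$ becomes $\psi_3^2=-(1+2i)\psi_2^2$. As $\psi\neq0$, we get $\psi\propto(1+i,1,z)$, with either root of $z^2=-1-2i$.

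\item $I_{15}=0$ says that the three products $\vp_{\tau,i}\psi_i$ are equal. No component of $\psi$ vanishes, so $\vp_{\tau,i}\propto1/\psi_i$. Hence $\vp_\tau\propto(1,1+i,t)$ with $t=(1+i)/z$.
\end{enumerate}

There are exactly $4\cdot3\cdot2\cdot2\cdot2=96$ sets of directions. Up to $S_4$ and $CP$, each is the one in table \ref{tab:flavons} for one of the two signs of $z$. This sign only changes the phase of $t$, which was shown to be unphysical below eq.~(\ref{rows}). All 96 solutions therefore give the same neutrino mass ratios and mixing angles. Half of them have $\delta\approx197^\circ$ and the other half $\delta\approx163^\circ$.

\subsection{Next-to-leading order results}
\label{sec42}

With continuous auxiliary symmetries there are no further terms in $w_{fl}$, and the directions are exact in the SUSY limit. To avoid exact Goldstone bosons, one can replace every $U(1)$ by $Z_N$ with odd $N\geq5$, reading the factor $1/2$ in $L$ modulo $N$. We show that the predictions then change only at order $\eps^N$.

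The flavon degrees of an operator are now fixed modulo $N$. All degrees in eqs.~(\ref{wnu}), (\ref{we}) and (\ref{Ik}) are smaller than $N$. Every new term with the same driving or matter fields therefore contains the original flavons and at least $N$ more. After dividing out the sizes of the VEVs in $I_k$, the alignment conditions read $I_k+O(\eps^N)=0$.

These are 17 equations for the 17 ratios that specify the directions of eight triplets and one doublet. Their LO Jacobian is block triangular in the order of steps 1--9. These steps have $4,3,2,1,1,2,1,2,1$ distinct solutions, respectively. In each case the number equals the product of the degrees of the equations in the flavon being determined. By B\'ezout's theorem every solution is simple, so every diagonal block is invertible. The implicit function theorem then shows that, for small $\eps$, each of the 96 solutions persists and moves by $O(\eps^N)$.

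The operators that were forbidden before now appear as
\begin{equation}
N_a^2\,\xi\vp_a\vp_b^{N-1}/\La^N\;,\qquad N_b^2\,\xi\vp_b\vp_a^{N-1}/\La^N\;,\qquad (lh_u)^2\vp_a\vp_b\,\xi^{N-1}/\La^{N+2}\;,
\end{equation}
or with more flavons. Each changes $m_\nu$ at most at relative order $\eps^N$. For $N=5$ this is about $10^{-7}$.

\section{Summary}
\label{concl}

We have given a SUSY model with $S_4$ and $CP$ in which the mass matrices are fixed by the charged lepton masses and one neutrino mass scale. The neutrino spectrum reflects the $45^\circ$ angle between two axes of the cube, which accounts for eq.~(\ref{alikh}) and implies $\Sigma\, m_\nu\approx0.059$ eV. The solar and reactor angles are given in closed form by eqs.~(\ref{th13}) and (\ref{th12}). The model also yields $\sin^2\theta_{23}\approx0.511$, $\delta\approx180^\circ\pm17^\circ$ and $m_{ee}\approx3.3$ meV. For the upper sign these values agree with current fits at about the $1\,\sigma$ level or better, with no help from adjustable corrections. The alignment equations have been solved completely, and all vacua with non-zero flavons give the same results up to $CP$ conjugation.

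The sizes of the VEVs and the sign of the CP phases are not determined, and K\"ahler terms limit the accuracy to order $10^{-3}$. The neutrino sector needs only $\vp_v$, $\vp_a$, $\vp_b$ and $\xi$. The derivation of eq.~(\ref{alikh}) can therefore be combined with other, possibly simpler, charged lepton sectors.

\appendix
\section{Group theory of $S_4$}
\label{appA}

On the triplet ${\bf 3'}$, the group $S_4$ acts by permuting the three components and changing an even number of signs. Generators are
\begin{equation}
S=\begin{pmatrix}-1&0&0\\0&-1&0\\0&0&1\end{pmatrix},\qquad
T=\begin{pmatrix}0&1&0\\0&0&1\\1&0&0\end{pmatrix},\qquad
U=\begin{pmatrix}0&1&0\\1&0&0\\0&0&1\end{pmatrix}.
\end{equation}
The singlet ${\bf 1'}$ is the sign of the permutation, and ${\bf 3}={\bf 1'}\times{\bf 3'}$. A doublet is a triple $(\chi_1,\chi_2,\chi_3)$ with vanishing sum, on which only the permutation acts. All these matrices are real, so complex conjugation is a consistent $CP$ transformation.

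The Kronecker products we need are
\begin{gather}
{\bf 3'}\times{\bf 3'}={\bf 1}+{\bf 2}+{\bf 3}+{\bf 3'}\;,\qquad
{\bf 3}\times{\bf 3'}={\bf 1'}+{\bf 2}+{\bf 3}+{\bf 3'}\;,\nonumber\\
{\bf 2}\times{\bf 2}={\bf 1}+{\bf 1'}+{\bf 2}\;.
\end{gather}
Thus ${\bf 3'}\times{\bf 3'}$ contains ${\bf 1}$ and ${\bf 2}$ once each. Likewise, ${\bf 3'}\times{\bf 3'}\times{\bf 3'}$ and ${\bf 2}\times{\bf 3'}\times{\bf 3'}$ each contain ${\bf 1}$ and ${\bf 1'}$ exactly once. For $x,y,w\sim{\bf 3'}$, with indices taken modulo 3, these contractions are
\begin{align}
(xy)&=\sum_ix_iy_i\sim{\bf 1}\;, & (xy)_{{\bf 2},i}&=x_iy_i-\tfrac13(xy)\sim{\bf 2}\;,\nonumber\\
\{xyw\}&=\sum_{ijk}|\varepsilon_{ijk}|\,x_iy_jw_k\sim{\bf 1}\;, & [xyw]&=\sum_{ijk}\varepsilon_{ijk}\,x_iy_jw_k\sim{\bf 1'}\;,\\
(\chi\, xy)&=\sum_i\chi_ix_iy_i\sim{\bf 1}\;, & (\chi\, xy)'&=\sum_i(\chi_{i+1}-\chi_{i+2})\,x_iy_i\sim{\bf 1'}\;.\nonumber
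\end{align}
Two doublets form the invariant $\sum_i\chi_i\tilde\chi_i$. The symmetric square of a doublet is ${\bf 1}+{\bf 2}$, which accounts for the two electron operators in eq.~(\ref{we}).

\begin{thebibliography}{99}
\bibitem{FHZ12} F.~Feruglio, C.~Hagedorn and R.~Ziegler, arXiv:1211.5560.
\bibitem{HLS} M.~Holthausen, M.~Lindner and M.~A.~Schmidt, arXiv:1211.6953.
\bibitem{FHZ13} F.~Feruglio, C.~Hagedorn and R.~Ziegler, \emph{A Realistic Pattern of Lepton Mixing and Masses from $S_4$ and CP}, arXiv:1303.7178.
\bibitem{JUNO} JUNO Collaboration, arXiv:2609.37895.
\bibitem{Bari} F.~Capozzi, E.~Lisi, F.~Marcone and A.~Marrone, arXiv:2612.34662, table II.
\bibitem{NuFIT} I.~Esteban, M.~C.~Gonzalez-Garcia, M.~Maltoni, I.~Martinez-Soler, J.~P.~Pinheiro and T.~Schwetz, arXiv:2612.27390, table 2.
\bibitem{DESI} DESI Collaboration, arXiv:2503.14738.
\bibitem{LS} S.~F.~King, arXiv:1304.6264 and arXiv:1512.07531; S.~F.~King and C.~Luhn, arXiv:1607.05276.
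\bibitem{tridirect} G.-J.~Ding, S.~F.~King and C.-C.~Li, arXiv:1807.07538 and arXiv:1811.12340.
\bibitem{newLS} P.-T.~Chen, G.-J.~Ding, S.~F.~King and C.-C.~Li, arXiv:1906.11414.
\bibitem{modLS} E.-H.~Shang, J.-N.~Lu, G.-J.~Ding and S.~F.~King, arXiv:2601.09598; H.-Z.~Hao, L.-N.~Yan, X.-G.~Liu and C.-C.~Li, arXiv:2607.07865.
\bibitem{Barger} V.~Barger, arXiv:2608.08394.
\bibitem{Krishnan} R.~Krishnan, P.~F.~Harrison and W.~G.~Scott, arXiv:1801.10197; R.~Krishnan, arXiv:1901.01205.
\bibitem{KingZhou} S.~F.~King and Y.-L.~Zhou, \emph{Littlest mu-tau seesaw}, arXiv:1901.06877.
\bibitem{Alikhanov} I.~Alikhanov, arXiv:2601.18781 and arXiv:2610.06738.
\bibitem{Saad} S.~Saad, arXiv:2610.28143, and references therein.
\bibitem{Barger2} V.~Barger, arXiv:2609.09262.
\bibitem{GHHH} M.~B.~Gavela, T.~Hambye, D.~Hern\'andez and P.~Hern\'andez, arXiv:0906.1461.
\bibitem{AK} S.~Antusch and S.~F.~King, hep-ph/0403053.
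\bibitem{orth} S.~Antusch, S.~F.~King, C.~Luhn and M.~Spinrath, arXiv:1108.4278; S.~F.~King and C.~Luhn, arXiv:1112.1959.
\bibitem{LNS} M.~Leurer, Y.~Nir and N.~Seiberg, hep-ph/9212278 and hep-ph/9310320.
\bibitem{AF} G.~Altarelli and F.~Feruglio, hep-ph/0512103.
\bibitem{JUNOprec} JUNO Collaboration, arXiv:2204.13249.
\bibitem{RG} S.~Antusch, J.~Kersten, M.~Lindner and M.~Ratz, hep-ph/0305273.
\bibitem{Kahler} M.-C.~Chen, M.~Fallbacher, M.~Ratz and C.~Staudt, arXiv:1208.2947.
\end{thebibliography}

\end{document}
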